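\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\title{Polling Games of Quadratic Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The vertices of a graph are white or black, and in every round they all
adopt the color held by most of their neighbors. On $n$ vertices this game
becomes periodic within $O(n^2)$ rounds. The longest known games, due to
Frischknecht, Keller and Wattenhofer, last $\Omega(n^2/\log^2 n)$ rounds.
We show that the true order is $\Theta(n^2)$. This remains so when the
initial coloring is random, and also when the vertices are updated at random
times. The same construction gives an unweighted graph on which the minority
process, that is, local search for Max-Cut, needs $\Omega(n^2)$ rounds under
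every schedule. The previous bound was $\Omega(n^{2-\epsilon})$.
\end{abstract}

\section{Introduction}

Take a finite simple graph with $n$ vertices and $m$ edges, each vertex being
white or black. In the {\em majority game} all the vertices are recolored
together, round after round. A vertex receives the color that most of its
neighbors had in the preceding round, and keeps its own color if they were
evenly split. Write $C_r$ for the coloring at round $r$. Goles and Olivos
\cite{GO} proved that $C_{r+2}=C_r$ from some round on. We call the least such
$r$ the {\em length} of the game and denote it by $\tau$.

How long can a game be? A potential argument gives $\tau=O(m)$, and hence
$\tau=O(n^2)$; see \cite{PT} and \cite{W}. Frischknecht, Keller and
Wattenhofer \cite{FKW} showed that this is tight up to logarithmic factors, by
constructing games of length $\Omega(n^2/\log^2 n)$. (Refinements of the upper
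bound are given in \cite{KMN}. If the edges carry weights, the length may be
exponential \cite{KPW}. Asynchronous versions of the game are the subject of
Section \ref{models}.) Our main result closes the gap.

\begin{theorem}\label{main}
There is a constant $c>0$ such that, for every large $n$, some graph with at
most $n$ vertices has an initial coloring for which $\tau\geq cn^2$. No tie
ever occurs in this game.
\end{theorem}

The method comes from Berger's construction of dynamic monopolies of constant
size \cite{B}. He works out the evolution of a small graph, most of whose
vertices blink between the two colors, and duplicates vertices in a way that
leaves this evolution intact. We use duplication to simulate weights: an edge
of weight $w$ can be replaced by $w$ ordinary edges between two sets of about
$\sqrt w$ copies. What has to be duplicated is then a weighted graph whose game
lasts a number of rounds {\em proportional} to its largest weight. We obtain
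one from the nested paths of Michel and Scott \cite{MS}, which take about $3^k$
steps with weights of about $8^k$, by choosing the weights so that almost no
potential is wasted between one level and the next. Groups of identical
vertices and vertices of fixed color are also used by Papp and Wattenhofer
\cite{PW19}.

Throughout, white is $+1$ and black is $-1$. To {\em flip} a vertex is to
change its color. The {\em margin} of a vertex $x$ in a coloring is the number
of neighbors whose color differs from that of $x$, minus the number of
neighbors whose color equals it. Constants implicit in $O$, $\Omega$ and
$\Theta$ are absolute, and we make no attempt to optimize them.

\section{Proof of Theorem \ref{main}}\label{proofmain}

The graph $G$ is described by a skeleton, whose vertices we call {\em nodes}.
Each node stands for an independent set of vertices of $G$, its {\em copies}.
Suppose that $u$ has $\rho s$ copies and $v$ has $s$ copies, numbered from $0$,
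where $\rho$ is an integer, and let $1\leq d\leq s$. A {\em link of degree $d$
from $u$ to $v$} joins copy $x$ of $u$ to copy $y$ of $v$ whenever
$$ (\lfloor x/\rho\rfloor-y) \bmod s\ \in\ \{0,\ldots,d-1\}. $$
It gives $d$ neighbors to every copy of $u$ and $\rho d$ neighbors to every
copy of $v$. All the edges of $G$ will belong to links, so we have

\begin{observation}
In a coloring which is constant on the copies of each node, all the copies of
a node have the same margin.
\end{observation}

For such colorings we speak of the color and the margin of a node.

Fix an even number $K=2h\geq6$. Put
$$ s_0=34,\qquad s_k=170\cdot3^{k-1},\qquad D_k=11\cdot3^{k-1}-4
\qquad(k\geq1), $$
and $\rho_k=s_{k+1}/s_k$, so that $\rho_0=5$ and $\rho_k=3$ for $k\geq1$. Put
also
$$ M_k=9^{h-k+1}\quad(0\leq k\leq h),\qquad M_k=9\quad(h<k<K),\qquad M_K=1. $$
Every $M_k$ is odd, and $9M_k/M_{k-1}$ is either 1 or 9.

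For $0\leq k\leq K$, {\em level} $k$ of the skeleton consists of $M_k$ disjoint
paths $P(k,i)$, $0\leq i<M_k$. Each of them has 30 nodes $p_0,\ldots,p_{29}$,
with $s_k$ copies each. We call $p_0$ the {\em head} and $p_{29}$ the
{\em tail}. If $k\geq1$ then, for $j=0,\ldots,8$, we call $p_{3j+3}$ the $j$th
{\em driver} and $p_{3j+4}$ the $j$th {\em gate}. All other nodes of the paths
are {\em plain}. The link between $p_{l-1}$ and $p_l$ has degree $d_l$, which
depends on the level and is given by $d_{29}=\rho_k+1$ and
$$
d_l=\begin{cases}
d_{l+1}+1 & \text{if $p_l$ is plain,}\\
d_{l+1}+D_k+1 & \text{if $p_l$ is a driver,}\\
d_{l+1} & \text{if $p_l$ is a gate.}
\end{cases}
$$
Thus $d_1=34$ on level 0, and $d_1=9D_k+23=99\cdot3^{k-1}-13$ on level
$k\geq1$. On every level
\begin{equation}\label{balance}
d_1\leq s_k \qquad\text{and}\qquad d_1+1=\rho_kD_{k+1}.
\end{equation}

Next we connect the levels. Let $k\geq1$ and let
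$Q=P(k-1,(9i+j)\bmod M_{k-1})$. From the $j$th driver of $P(k,i)$ there is a
link of degree $D_k$ to the head of $Q$ (note that $D_k\leq s_{k-1}$). From the
$j$th gate of $P(k,i)$ there is a link of degree 1 to the tail of $Q$. By
(\ref{balance}), on any level $k<K$ a copy of a head has $d_1+1$ neighbors in
each driver linked to it. A copy of a tail has $\rho_k$ neighbors in each gate
linked to it.

Finally, add two nodes $f$ and $f'$ with $s_K$ copies each. Link $f$ to $f'$
with degree $s_K$, to the head of $P(K,0)$ with degree $d_1+1$, and to the tail
of $P(K,0)$ with degree 3. Since $s_k=\Theta(3^k)$ and
$M_k\leq9+9^{h-k+1}$, the number of vertices of $G$ is
$$ N=2s_K+30\sum_{k=0}^K M_ks_k=\Theta(3^K). $$
In the initial coloring $A_0$ the node $f$ is black, $f'$ is white, and the
node $p_l$ of $P(k,i)$ has color $(-1)^{i+l+1}$.

We now list the order in which the nodes will flip. For $0\leq r<9^{K-k}$, the
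{\em pass} $(k,r)$ is the sequence of nodes $p_0,\ldots,p_{29}$ of
$P(k,r\bmod M_k)$, in which, if $k\geq1$, the pass $(k-1,9r+j)$ is inserted
between the $j$th driver and the $j$th gate for every $j$. As $M_{k-1}$ divides
$9M_k$, the inserted pass runs over the path to which this driver and this gate
are linked. Let $v_1,\ldots,v_T$ be the pass $(K,0)$. Then
$$ T=30(1+9+\cdots+9^K)\geq9^K, $$
consecutive nodes of the sequence are linked, and the passes of each level
occur in the order $r=0,1,2,\ldots$ {\em Step} $t$ consists of flipping all the
copies of $v_t$, and $A_t$ is the coloring obtained from $A_0$ by the first $t$
steps.

Since $M_k$ is odd, the pass $(k,r)$ gives $p_l$ the color $(-1)^{r+l}$. Its
$j$th driver, the head and the tail in the inserted pass, and its $j$th gate
therefore receive the colors $-\sigma,\sigma,-\sigma,\sigma$, where
$\sigma=(-1)^{r+j}$. This proves

\begin{observation}\label{alternate}
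Step $t$ gives $v_t$ the color $c_t=(-1)^{t-1}$. In particular $v_t$ and
$v_{t+1}$ have equal colors in $A_t$, and different colors in $A_{t-1}$ and in
$A_{t+1}$.
\end{observation}

\begin{lemma}\label{tight}
For $1\leq t\leq T$, the node $v_t$ has margin $-1$ in $A_{t-1}$, and every
other node has a positive margin. In $A_T$ all margins are positive.
\end{lemma}

{\em Proof:}
We first find what the level above contributes to the margins of the head and
the tail of $P(k,i)$, where $k<K$. The drivers linked to the head are the $j$th
drivers of the paths $P(k+1,i')$ for which $9i'+j$ is one of
$i,i+M_k,i+2M_k,\ldots$ There are 1 or 9 of them, and their initial colors
$(-1)^{9i'+j}$ alternate. So the sum of their colors is initially $(-1)^i$,
which is minus the color of the head. Each flip of one of these drivers is
followed at once by a flip of the head in the opposite direction, and the head
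flips at no other time. Hence the sum remains minus the color of the head,
except just before a step of the head, when it equals that color. The drivers
thus contribute $-(d_1+1)$ to the margin of the head just before its step, and
$d_1+1$ at all other times.

In the same way, the sum of the colors of the gates linked to the tail is minus
the color of the tail, except just after a step of the tail, when it equals
that color. So the gates always contribute $\pm\rho_k$ to the margin of the
tail, and they contribute $\rho_k$ just before its step. For $k=K$ the same
statements about contributions hold, with $f$ in place of the level above.

Now let $p_l$ be a plain node, a driver or a tail. It has the color of
$p_{l-1}$ only just before its own step. Just before its step, any node $p_l$
with $l<29$ differs in color from $p_{l+1}$. By Observation \ref{alternate}, a
driver then also differs from the head to which it is linked. We obtain the
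following table of margins on level $k$.
$$
\begin{array}{l|l|l}
\text{node} & \text{just before its step} & \text{at other times, at least}\\
\hline
\text{head} & -(d_1+1)+d_1 & (d_1+1)-d_1\\
\text{plain} & -d_l+d_{l+1} & d_l-d_{l+1}\\
\text{driver} & -d_l+d_{l+1}+D_k & d_l-d_{l+1}-D_k\\
\text{tail} & -d_{29}+\rho_k & d_{29}-\rho_k
\end{array}
$$
The entries of the middle column equal $-1$, and those of the last column
equal~1.

Next let $p_l$ be a gate. Between the step of the driver $p_{l-1}$ and the step
of $p_l$, the contributions of $p_{l-1}$ and $p_{l+1}$ cancel. The margin is
then $\pm1$, according to the color of the tail to which $p_l$ is linked.
During this period that tail flips once, immediately before $p_l$ does. By
Observation \ref{alternate} the margin is 1 before this flip and $-1$ after it.
Just after the step of $p_l$ the margin is therefore 1. At all remaining times
$p_l$ differs from both $p_{l-1}$ and $p_{l+1}$, and its margin is at least
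$2d_l-1$.

Lastly, $f'$ has margin $s_K$, and $f$ has margin at least $s_K-d_1-4>0$.
$\Box$

\medskip

Put $A_r=A_T$ for $r>T$. By the lemma no margin in $A_r$ is zero, and $A_{r+1}$
arises from $A_r$ by flipping the vertices of negative margin. In other words,
the majority color among the neighbors of any vertex $x$ in $A_r$ is
$-A_{r+1}(x)$. The majority game which starts from $A_0$ is therefore
$$ C_r=(-1)^rA_r . $$
Every vertex blinks, except that in each of the first $T$ rounds the copies of
one node miss a beat. Since $A_{r+2}\neq A_r$ for $r<T$, the game has length
$T$. Given $n$, take the largest even $K$ with $N\leq n$. Then
$T\geq9^K=\Omega(n^2)$, and Theorem \ref{main} follows.

\section{Questions and Remarks}\label{remarks}

The game just constructed ends with all the vertices blinking, is played on a
dense graph, and starts from a carefully chosen coloring. We ask whether any of
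this is essential. Following \cite{B}, call the initial white set a
{\em dynamo} if the whole graph is eventually white.

\begin{question}
Can a dynamo need $\Omega(n^2)$ rounds to whiten the graph?
\end{question}

It can. Let $\hat G$ be the bipartite double cover of $G$. It has two vertices
$x^+,x^-$ for every vertex $x$ of $G$, and two edges $x^+y^-,x^-y^+$ for every
edge $xy$. A coloring $A$ of $G$ defines a coloring $\hat A$ of $\hat G$ by
$\hat A(x^\pm)=\pm A(x)$. The majority color around $x^\pm$ in $\hat A_r$ is
$\pm A_{r+1}(x)$, so $\hat A_0,\hat A_1,\ldots$ is a majority game without
ties. In each of its rounds the colors sum to zero.

Add an independent set $Z$ of $N$ black vertices and a clique $Z'$ of $N$ white
vertices. Join both sets to all of $\hat G$ except the set
$R=\{x^+: x\text{ is a copy of }v_T\}$. While $Z$ is black and $Z'$ is white
their votes cancel, and the game on $\hat G$ is undisturbed. The colors on
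$\hat G-R$ sum to $-s_K$ before round $T$, and to $s_K$ at rounds $T$ and
$T+1$. So $Z'$ stays white, while $Z$ is black up to round $T$ and white
afterwards. At round $T+2$ everything outside $R$ is white, and $R$ follows at
round $T+3$.

\begin{question}\label{degree}
How long can the game be if all degrees are at most $\Delta$?
\end{question}

The answer is $\Theta(n\Delta)$, for all $\Delta\leq n$ larger than an absolute
constant.

The upper bound is the known potential argument, which we recall for later use.
Count each vertex of even degree as one of its own neighbors. This removes the
ties and does not change the game. Let $e_r$ be the number of ordered pairs of
neighbors $(x,y)$ with $C_r(x)\neq C_{r+1}(y)$. Look at the colors which the
neighbors of a vertex $x$ have at round $r+1$. Summing over $x$, the number
$e_r$ counts those that differ from $C_r(x)$, and $e_{r+1}$ counts those that
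differ from their majority color $C_{r+2}(x)$. Hence $e_{r+1}<e_r$ unless
$C_{r+2}=C_r$, and so
\begin{equation}\label{potential}
\tau\leq r+e_r\qquad\text{for every }r.
\end{equation}
In particular $\tau\leq2m+n\leq n(\Delta+1)$.

For the lower bound take the largest even $K$ with $N\leq\Delta$, and place
$\lfloor n/N\rfloor$ replicas of $G$ in a row, each colored by $A_0$. Link the
node $v_T$ of each replica to the node $v_1$ of the next with degree 1, and
lower by 1 the degrees of the links from these two nodes to their nodes $f$.
The node $v_T$ is white until its step. Until then the following $v_1$ has
margin $d_1-d_1+1=1$, and afterwards each of its copies has $d_1+1$ black
neighbors outside its path, as before. Each copy of $v_T$ still has three
neighbors outside its path, and they are black until after its step. Hence
Lemma \ref{tight} holds for the concatenation of the sequences of steps, and
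the game has length $\lfloor n/N\rfloor T=\Omega(n\Delta)$.

\begin{question}
Can the game be long when the initial coloring is random?
\end{question}

Random initial colorings were studied in \cite{PW21} for sequential processes
whose order is chosen by an adversary. In the majority game there is no
adversary, but the answer is still positive.

\begin{theorem}\label{random}
For every $\eta>0$ there is $c>0$ with the following property. For every large
$n$ there is a graph with at most $n$ vertices on which a uniformly random
initial coloring gives $\tau\geq cn^2$ with probability at least $1-\eta$.
\end{theorem}

{\em Proof:}
Let $V^+$ and $V^-$ be the sides of $\hat G$. Add four sets $X_+,X_-,Y_+,Y_-$
of $N$ vertices each, and two sets $U,U'$ of $N+1$ vertices each. Join $x^+$ to
all of $X_+\cup Y_+$ if $A_0(x)=1$, and to all of $X_-\cup Y_-$ otherwise. Join
$U$ to all of $X_+\cup X_-$, and $U'$ to all of $Y_+\cup Y_-$. Write $S(X)$ for
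the sum of the initial colors in a set $X$.

List the vertices of $V^-$ node by node, with the copies of a node in their
natural order. A node has at most 10 links, so the neighbors in $V^-$ of any
$x^+$ form at most 20 intervals of the list. By Kolmogorov's inequality, with
probability at least $3/4$ all partial sums of the initial colors along the
list have absolute value at most $2\sqrt N$. In that case the neighbors in
$V^-$ of every $x^+$ have a sum of absolute value at most $80\sqrt N$.
Independently of this, the central limit theorem shows that
$$ S(X_+)>82\sqrt N,\qquad S(Y_-)<-82\sqrt N,\qquad
|S(X_-)|,\ |S(Y_+)|\leq\sqrt N $$
has probability bounded away from zero for large $N$. So all these conditions
hold with probability at least some absolute constant $p>0$.

Suppose that they hold. At round 1 every $x^+$ has color $A_0(x)$, the set $U$
is white and $U'$ is black. By induction $X_+\cup X_-$ is white and
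$Y_+\cup Y_-$ is black at every even round from 2 on, while $U$ is white and
$U'$ is black at every odd round. The votes of the new vertices at these even
rounds cancel at each $x^+$. Consequently $C_{r+1}$ agrees with $\hat A_r$ on
$V^+$ for even $r$, and on $V^-$ for odd $r$. As $T$ is even, we get
$C_{T+1}\neq C_{T-1}$, and so $\tau\geq T$.

Now take $a$ disjoint replicas of this graph, where $(1-p)^a\leq\eta$, and let
$K$ be as large as the bound of $n$ vertices allows. $\Box$

\medskip

Two features of Theorem \ref{random} cannot be removed. The constant has to
depend on $\eta$, and any fixed bias makes the expected length $O(n)$ on every
graph.

\begin{theorem}
Consider any graph with $n$ vertices. If the initial colors are independent,
each with mean $\beta\in(0,1]$, then ${\bf E}\tau\leq1+n/\beta^2$. If the
initial coloring is uniformly random and $0<\lambda\leq\sqrt n$, then
$\tau\leq1+2n^2/\lambda^2$ with probability at least
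$\frac14\exp(-\lambda^2)$.
\end{theorem}

{\em Proof:}
Count neighbors as in (\ref{potential}), and let $d(x)$ be the number of
neighbors of $x$. The number $e_1$ is the sum, over all vertices, of the size
of the minority among their neighbors at round 1. It is thus at most the sum of
$d(x)$ over the vertices $x$ which are black at round 1. By Hoeffding's
inequality
$$ {\bf E}e_1\leq\sum_x d(x)\exp(-\beta^2d(x)/2)\leq n/\beta^2, $$
and the first claim follows from (\ref{potential}). For $\beta=\lambda/\sqrt n$
the event $e_1\leq2n^2/\lambda^2$ has probability at least $1/2$. The density
of the biased distribution with respect to the uniform one has second moment
$(1+\beta^2)^n\leq\exp(\lambda^2)$, so the Cauchy--Schwarz inequality gives the
second claim. $\Box$

\section{Other Models}\label{models}

In the {\em minority process} a scheduler chooses, in every round, a nonempty
set of vertices of negative margin, and these vertices flip. The process ends
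when no margin is negative. With one vertex per round this is the FLIP
algorithm for Max-Cut, which ends within $m$ rounds because each flip enlarges
the cut. Papp and Wattenhofer \cite{PW19} constructed, for every $\epsilon>0$,
graphs on which even the fastest schedule takes $\Omega(n^{2-\epsilon})$
rounds.

In the {\em majority game with random clocks} every vertex has an independent
Poisson clock of rate 1, and applies the majority rule whenever its clock
rings. Apart from the treatment of ties, this is zero-temperature Glauber
dynamics. Each flip reduces the number of edges with differently colored ends,
so the expected time of the last flip is at most $m$. If the order of the flips
is chosen instead of being random, the worst case is $\Theta(n^2)$ flips for
the slowest order, but only $\Theta(n)$ for the fastest \cite{FKW}.

The graphs built above attain the upper bounds in both models:

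\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item On $G$ the minority process takes quadratically many rounds, whatever the
scheduler does.
\item On $\hat G$ the game with random clocks takes quadratic time.
\end{enumerate}

The precise statements follow.

\begin{theorem}\label{minority}
There is $c>0$ such that, for every large $n$, some graph with at most $n$
vertices has a coloring from which every schedule of the minority process takes
at least $cn^2$ rounds.
\end{theorem}

The difficulty is that the copies of a node no longer flip together. We shall
see that, because the negative margins in Lemma \ref{tight} are exactly $-1$,
no vertex can get ahead of its neighbors.

Put $L=3^K$. Place a {\em cut} in the sequence of steps after the first step of
every pass of level 0. On that level $d_1=s_0$, so the nodes on the two sides
of a cut are joined by a complete bipartite graph. The cuts divide the steps
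into {\em blocks}. Between two cuts the sequence finishes a pass of level 0,
climbs to some level $k\geq1$, and descends to a head of level 0. Such a block
has
$$ 29+2(k-1)+3+4(k-1)+1=6k+27 $$
steps. The first block has $4K+1$ steps and the last has $2K+29$. So no block
has more than $6K+27\leq L$ steps. Say that a step {\em concerns} a node $v$ if
it flips $v$ or a node linked to $v$.

\begin{lemma}\label{sparse}
Let $v$ be a node.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item For any $L$ consecutive steps there is a color $\sigma$ such that those
of them which flip $v$ give the color $\sigma$, and those which flip a node
linked to $v$ give the color $-\sigma$.
\item If a block contains a step $t$ with $v_t=v$, then no step of this block
other than $t-1,t,t+1$ concerns $v$. In any other block at most one step
concerns $v$.
\end{enumerate}
\end{lemma}

{\em Proof:}
No step concerns $f'$, and only steps 1 and $T$ concern $f$. For any other node
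$v$ we choose a path $Q$, and divide the steps concerning $v$ into groups, one
for each pass over $Q$.

If $v$ is a head, a tail or a plain node, let $Q$ be its own path. Each group
consists of a step $t$ with $v_t=v$ and the steps $t\pm1$, when these exist.

If $v$ is a driver or a gate, let $Q$ be the lower path to which it is linked.
If a pass over $Q$ is not inserted next to a step of $v$, its group is the
single step which flips the head or the tail of $Q$, respectively. If it is
inserted next to a step $t$ of $v$, its group consists of $t-1,t,t+1$ and one
more step. When $v$ is a driver, this is the step of the gate just after the
pass. When $v$ is a gate, it is the step of the driver just before the pass.
The extra step gives the color $-c_t$. A cut separates it from the other three,
since every pass contains a cut between its first and last steps.

By Observation \ref{alternate}, both claims hold within a single group. Every
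group lies within two steps of its pass. If $Q$ has level $k$, then between two
passes over $Q$ there are at least $M_k-1$ passes of level $k$. These contain
at least
$$ (M_k-1)\cdot30\cdot9^k\geq\tfrac89\cdot30\cdot9^{h+1}=240L $$
steps. (For $k=K$ there is only one pass.) So $L$ consecutive steps, and in
particular the steps of a block, meet at most one group. $\Box$

\medskip

A {\em move} is a pair $(t,x)$ where $x$ is a copy of $v_t$. Its
{\em predecessors} are the moves $(t-1,y)$ with $y$ adjacent to $x$. A set $I$
of moves is {\em closed} if it contains the predecessors of all its members. A
move outside $I$ is {\em ready} for $I$ if all its predecessors are in $I$.
Let $A(I)$ be the coloring obtained from $A_0$ by flipping $x$ once for each
move $(t,x)\in I$.

Every copy of $v_t$ has neighbors among the copies of $v_{t-1}$ and of
$v_{t+1}$, and the link at a cut is complete. So a closed set which contains a
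move of some block contains a move of the first step of that block, hence all
moves of the preceding step, and hence all earlier moves. For a closed set $I$
other than the set of all moves, let $B(I)$ be the first block which has a move
outside $I$. Then $I$ contains all moves before $B(I)$ and none after it. There
is at least one ready move, and every ready move lies in $B(I)$.

\begin{lemma}\label{ready}
Let $I$ be closed. In $A(I)$ a vertex $x$ has margin $-1$ if some move $(t,x)$
is ready for $I$, and has a positive margin otherwise.
\end{lemma}

{\em Proof:}
If $I$ contains all moves then $A(I)=A_T$, and Lemma \ref{tight} applies.
Otherwise let $B=B(I)$, let $x$ be a copy of $v$, and apply Lemma
\ref{sparse}(ii).

Suppose that $v=v_t$ with $t\in B$. If $(t,x)\notin I$, then no move $(t+1,y)$
with $y$ adjacent to $x$ is in $I$. So $x$ and its neighbors are colored as in
$A_{t-1}$, except for the vertices of those predecessors of $(t,x)$ which are
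missing from $I$. If there are $a$ of these, then by Observation
\ref{alternate} and Lemma \ref{tight} the margin of $x$ is $-1+2a$, as
required. If $(t,x)\in I$, then $x$ and its neighbors are colored as in $A_t$,
where $x$ has margin 1, except that some copies of $v_{t+1}$ may have flipped.
Each of them adds 2 to the margin.

Suppose now that $v$ does not flip in $B$. Choose $t\in B$ so that no other
step of $B$ concerns $v$. The margin of $x$ lies between its margins in
$A_{t-1}$ and in $A_t$, and both are positive unless $v=v_{t+1}$. In that case
$t$ is the last step of $B$, so $x$ is adjacent to every copy of $v_t$. Some
move of step $t$ is missing from $I$, since otherwise $I$ would contain all of
$B$. The margin of $x$ is then at least $-1+2=1$. $\Box$

\medskip

{\em Proof of Theorem \ref{minority}:}
Start from $A_0=A(\emptyset)$ on $G$. By Lemma \ref{ready} and induction, the
coloring is always $A(I)$ for a closed set $I$, and each round adds some ready
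moves to $I$. The largest step represented in $I$ thus grows by at most 1 per
round. The process ends only when $I$ contains all the moves, so it takes at
least $T$ rounds. Choose $K$ as in Section \ref{proofmain}. $\Box$

\medskip

With random clocks there is a further difficulty. Each step of $G$ corresponds
in $\hat G$ to a whitening of some vertices and a blackening of others, and
nothing forces the two to keep pace. Over $T$ steps they drift apart by about
$\sqrt T$. This is why the low levels were given so many paths: by Lemma
\ref{sparse}(i), a drift of order $L=\Theta(\sqrt T)$ does no harm.

\begin{theorem}\label{clocks}
For every $\eta>0$ there is $c>0$ with the following property. For every large
$n$ there is a colored graph with at most $n$ vertices on which, with
probability at least $1-\eta$, the majority game with random clocks has a flip
after time $cn^2$. In particular, the largest possible expected time of the
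last flip is $\Theta(n^2)$.
\end{theorem}

{\em Proof:}
Start from $\hat A_0$ on $\hat G$. To a move $(t,x)$ we associate two changes,
the whitening of $x^{c_t}$ and the blackening of $x^{-c_t}$. For closed sets
$I$ and $J$, let $C(I,J)$ be obtained from $\hat A_0$ by adding 2 at $x^{c_t}$
for each $(t,x)\in I$, and subtracting 2 at $x^{-c_t}$ for each $(t,x)\in J$.
Thus $C(I,I)$ is the coloring $x^\pm\mapsto\pm A(I)(x)$. By Lemma \ref{ready}
it has no ties, and in it $x^\pm$ disagrees with the majority of its neighbors
exactly when some move $(t,x)$ is ready for $I$.

Call $I$ and $J$ {\em near} if $B(I)$ and $B(J)$ lie in a common interval
$\Lambda$ of $L$ steps. Then $I$ and $J$ agree outside $\Lambda$, and all their
ready moves lie in $\Lambda$. Fix a vertex $z$ of $\hat G$. By Lemma
\ref{sparse}(i), the changes at $z$ and its neighbors which are associated with
moves in $\Lambda$ are all whitenings or all blackenings. In the first case
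$C(I,J)$ agrees with $C(I,I)$ on $z$ and its neighbors, and in the second case
it agrees there with $C(J,J)$. It follows that $C(I,J)$ is a coloring without
ties. Moreover, the flips which the majority rule allows in it are exactly the
whitenings of the moves ready for $I$ and the blackenings of the moves ready
for $J$.

Consider the Markov chain on closed sets which starts at $\emptyset$ and adds
each ready move at rate 1. Let $I$ and $J$ be two independent runs of this
chain. By the previous paragraph, the game can be coupled with them so that its
coloring is $C(I,J)$ until $I$ and $J$ first fail to be near.

To generate a run, give each move an independent exponential delay of mean 1,
counted from the moment it becomes ready. The moves of the first step of a
block all become ready when the previous block is completed. So the times
$\xi_1,\xi_2,\ldots$ spent in the successive blocks are independent. By
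following one chain of predecessors through block $b$, we see that
${\bf E}\xi_b$ is at least the number of steps in that block. On the other
hand, $\xi_b$ is at most the sum, over the steps of the block, of the largest
delay in the step. The maximum of $s\geq2$ delays has second moment
$O(\log^2s)$. A block whose highest level is $k$ has $O(k)$ steps, each with at
most $s_k$ moves, so for such a block ${\bf E}\xi_b^2=O(k^4)$.

Let $q=\lfloor\delta L^2\rfloor$, where $0<\delta<1$ is a constant. For
$1\leq b<q$, block $b+1$ leads from the pass $(0,b-1)$ to the pass $(0,b)$, and
its highest level is the least $k$ for which $9^k$ does not divide $b$. At most
$q/9^{k-1}$ of these blocks have highest level $k$. Writing
$S_b=\xi_1+\cdots+\xi_b$, we get
$$ {\rm Var}\,S_q=O\Big(K^4+q\sum_{k\geq1}k^49^{1-k}\Big)=O(K^4+\delta L^2). $$
If $\delta$ is small enough in terms of $\eta$ and $K$ is large, Kolmogorov's
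inequality shows that with probability at least $1-\eta$ both runs satisfy
\begin{equation}\label{pace}
|S_b-{\bf E}S_b|\leq L/8\qquad\text{for all }b\leq q.
\end{equation}

Assume (\ref{pace}), and consider a moment at which neither run has completed
block $q$. If one run is in block $b$ and the other is in block $b'>b$, then
${\bf E}S_{b'-1}-{\bf E}S_b\leq L/4$. The blocks strictly between $b$ and $b'$
therefore contain at most $L/4$ steps. Since $L/4+2(6K+27)\leq L$, the two runs
are near. They are also near when they are in the same block. So the coupling
holds, and a further flip is always possible, until one of the runs completes
block $q$. This happens no earlier than time
$$ {\bf E}S_q-L/8\geq q-L/8\geq\tfrac12\,\delta\,9^K $$
for large $K$. It remains to take the largest even $K$ with $2N\leq n$. $\Box$

\end{document}
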